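\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn}{Notation}

\numberwithin{equation}{section}

\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}[1]{\left|#1\right|}

\begin{document}

\title[Classification of small Frattini Moufang loops]{A short proof of the
classification of small Frattini Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20N05; Secondary 20D15}
\keywords{Moufang loops of class 2, small Frattini Moufang loops, code
loops, factor sets}

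\begin{abstract}
Hsu proved that Moufang loops which are central extensions of an
elementary abelian $p$-group by a group of order $p$ are classified by
their power, commutator, and associator maps, and he determined which
maps occur. We give a short, self-contained proof that treats all primes
at once. Trilinearity of the associator is read off from the Moufang
identity by comparing two products. Existence reduces to the observation
that, modulo associator maps of arbitrary central extensions, the six
terms of a $3\times3$ determinant are equal. No commutator or power
formula has to be verified in a nonassociative loop that we construct.
Hsu's results on the exponent of the associator subloop, on code loops,
and on isotopy are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A loop is called {\it Moufang\/} if it satisfies
\begin{equation}\label{eq:moufang}
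(\ga\de)(\ep\ga)=\ga((\de\ep)\ga).
\end{equation}
Among the best known finite examples are the code loops of
Griess~\cite{griess}, which include the Parker loop used in Conway's
construction of the Monster~\cite{conway}. Hsu~\cite{hsu} placed these in
the larger class of {\it small Frattini Moufang loops\/} (SFML's). An
SFML is a finite Moufang loop $L$ with a distinguished central subgroup
$Z$ of prime order $p$ for which $C=L/Z$ is an elementary abelian
$p$-group. Taking $p$th powers, commutators, and associators in $L$ gives
functions $\sigma$, $\chi$, and $\alpha$ of one, two, and three variables
from $C$ to $Z$. A vector space with three functions obeying the
identities of Definition~\ref{defn:cvs} is a {\it coded vector space\/}
(CVS). The purpose of this paper is to simplify the proof of Hsu's
principal result~\cite[Main Thm.\ 3]{hsu}, which is the following.

\begin{mainthm}
Let $p$ be any prime. The functions $\sigma$, $\chi$, and $\alpha$ of an
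SFML form a CVS, and all CVS's over $\F_p$ arise in this way. Two SFML's
admit an isomorphism matching their distinguished central subgroups
exactly when their CVS's are isomorphic up to scalar multiple.
\end{mainthm}

The proof in~\cite{hsu} starts from Moufang's theorem and Bruck's
associator formulas~\cite[Lem.\ VII.5.5]{bruck}, and obtains trilinearity
of $\alpha$ by repeated use of an ``exchange identity.'' It proves
uniqueness with loop presentations. For existence, it builds the loop one
dimension at a time as a ``semidirect central product,'' whose powers,
commutators, and associators are then computed term by term.

Much more has been written about the case $p=2$, which goes back to
Griess~\cite{griess} and Aschbacher~\cite[\S13]{asch}; see O'Brien and
Vojt\v{e}chovsk\'y~\cite[\S2]{ov} for a survey. In that case the loops
can also be obtained from groups with triality (Nagy~\cite{nagy}; see
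also~\cite{pgrr}). The shortest existence proofs known to us, and the
closest to ours, write down a polynomial factor set. See Conway and
Sloane~\cite[Ch.\ 29, App.\ 2]{splag}, the account of their construction
by Seysen~\cite[\S3.2]{seysen}, and Morier-Genoud and
Ovsienko~\cite{mgo}. These constructions are particular to characteristic
2, and one must check that the factor set gives the right values of all
three functions. For general CVS's over $\F_3$, the only earlier proof we
know is Hsu's. (We have not seen Johnson's thesis~\cite{johnson} on loops
of class~2.)

Our proof uses the same argument for every $p$, has no induction on the
dimension, and quotes no theorem about loops. It rests on the fact that
$\sigma$, $\chi$, and $\alpha$ depend linearly on a factor set, whether
or not the loop is Moufang. After the definitions in
Section~\ref{sect:background}, it runs as follows.
\begin{description}
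\item[Section \ref{sect:classtwo}] A central extension of an abelian
group is Moufang if and only if $\alpha$ is alternating and trilinear. In
that case $6\alpha=0$.
\item[Section \ref{sect:cvs}] The other CVS identities concern
two-generator subloops, which are groups.
\item[Section \ref{sect:extensions}] An alternating trilinear form is
congruent, modulo associator maps, to a multiple of 6, so the prescribed
$\alpha$ occurs in some loop. We never compute $\chi$ or $\sigma$ in that
loop. Its CVS differs from the prescribed one by the CVS of a group, and
adding factor sets removes the difference. Uniqueness follows by
subtracting factor sets.
\end{description}
It is the existence argument (Lemma~\ref{lem:key} and
Theorem~\ref{thm:exist}) that we have not found in the literature. The
sources of the other steps are given in Remarks~\ref{rem:bruck}
and~\ref{rem:sources}.

The other three main theorems of~\cite{hsu} appear below as
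Corollary~\ref{cor:six} and Theorems~\ref{thm:code}
and~\ref{thm:isotopy}. They are included for completeness and are not
used in the proof of the Main Theorem.

\section{Background and notation}
\label{sect:background}

A {\it loop\/} is a set with a multiplication that has an identity
element 1 and for which all left and right multiplications are
bijections. A subgroup is {\it central\/} if its elements commute with
all elements of the loop, and associate, in any position, with all pairs
of elements.

\begin{defn}
Let $C$ and $Z$ be abelian groups, written additively. A {\it central
extension\/} of $C$ by $Z$ is a loop $L$ containing $Z$ as a central
subgroup, together with a surjective homomorphism $L\to C$ with kernel
$Z$. Two central extensions are {\it equivalent\/} if some isomorphism
between them induces the identity on both $Z$ and $C$.
\end{defn}

\begin{notn}
Elements $\ga,\de,\ep,\ph$ of $L$ have images $c,d,e,f$ in $C$. For
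$a\in Z$, we write $\ga+a$ for the product $\ga a$, so that
$(\ga+a)(\de+b)=\ga\de+(a+b)$.
\end{notn}

Since $Z$ is central, the equations
\begin{equation}
\ga\de=\de\ga+\chi(c,d),\qquad (\ga\de)\ep=\ga(\de\ep)+\alpha(c,d,e)
\end{equation}
define functions $\chi:C^2\to Z$ and $\alpha:C^3\to Z$. Both vanish when
any argument is 0. If $C$ and $Z$ are vector spaces over $\F_p$, we also
define $\sigma:C\to Z$ by $\sigma(c)=\ga^p$, where $\ga^0=1$ and
$\ga^{n+1}=\ga\ga^n$. We call $(\sigma,\chi,\alpha)$ the {\it
invariants\/} of $L$.

\begin{defn}
A {\it factor set\/} is any function $\theta:C^2\to Z$ with
$\theta(c,0)=\theta(0,c)=0$. It defines a central extension $L_\theta$ on
the set $C\times Z$ by
\[
(c,a)(d,b)=(c+d,\ a+b+\theta(c,d)).
\]
\end{defn}

Every central extension is equivalent to some $L_\theta$: choose a
preimage $s(c)$ of each $c$, with $s(0)=1$, and define $\theta$ by
$s(c)s(d)=s(c+d)+\theta(c,d)$. The invariants of $L_\theta$ are
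\begin{equation}\label{eq:invariants}
\begin{split}
\sigma_\theta(c)&=\theta(c,c)+\theta(c,2c)+\dots+\theta(c,(p-1)c),\\
\chi_\theta(c,d)&=\theta(c,d)-\theta(d,c),\\
\alpha_\theta(c,d,e)&=\theta(c,d)+\theta(c+d,e)-\theta(d,e)-\theta(c,d+e).
\end{split}
\end{equation}
In particular, they depend linearly on $\theta$, and $\alpha_\theta=0$
when $\theta$ is bilinear.

Throughout, {\it multilinear\/} means additive in each variable, and {\it
alternating\/} means vanishing whenever two arguments are equal. An
alternating multilinear function changes sign when two arguments are
interchanged.

\section{Moufang loops of class 2}
\label{sect:classtwo}

In this section $C$ and $Z$ are arbitrary abelian groups, and $L$ is a
central extension of $C$ by $Z$.

\begin{thm}\label{thm:trilinear}
$L$ is Moufang if and only if $\alpha$ is alternating and trilinear. In
that case,
\begin{equation}\label{eq:polar}
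\chi(c+d,e)=\chi(c,e)+\chi(d,e)+3\alpha(c,d,e).
\end{equation}
\end{thm}

\begin{proof}
Comparing each side of \eqref{eq:moufang} with $\ga(\de(\ep\ga))$ shows
that $L$ is Moufang if and only if
\begin{equation}\label{eq:criterion}
\alpha(c,d,e+c)=\alpha(d,e,c)
\end{equation}
for all $c,d,e$. This holds if $\alpha$ is alternating and trilinear.

Conversely, let $L$ be Moufang, and fix $\ga$ and $\de$. Applying
\eqref{eq:moufang} twice in the first line and once in the second gives
\begin{align*}
P&:=(\ga(\de\ep))\,((\ph\de)\ga)=\ga\bigl((\de((\ep\ph)\de))\ga\bigr),\\
Q&:=((\ga\de)\ep)\,(\ph(\ga\de))=(\ga\de)\bigl((\ep\ph)(\ga\de)\bigr).
\end{align*}
Thus $P$ and $Q$ do not change when $(\ep,\ph)$ is replaced by
$(\ep\ph,1)$. On the other hand, comparing the two factors of $Q$ with
those of $P$, we have
\[
Q=P+\alpha(c,d,e)+\chi(c,d)-\alpha(f,d,c).
\]
Therefore
\begin{equation}\label{eq:additive}
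\alpha(c,d,e)-\alpha(f,d,c)=\alpha(c,d,e+f).
\end{equation}
The case $e=0$ gives $-\alpha(f,d,c)=\alpha(c,d,f)$, so
\eqref{eq:additive} says that $\alpha$ is additive in its last variable.
The case $e=0$ of \eqref{eq:criterion} gives $\alpha(c,d,c)=0$, so
\eqref{eq:criterion} becomes $\alpha(c,d,e)=\alpha(d,e,c)$. By this
cyclic symmetry, $\alpha$ is additive in every variable and vanishes when
any two arguments agree.

Finally, add up the five central terms that arise along the chain
\[
(\ga\de)\ep\ \to\ \ga(\de\ep)\ \to\ \ga(\ep\de)\ \to\ (\ga\ep)\de\ \to\
(\ep\ga)\de\ \to\ \ep(\ga\de).
\]
The result is
\[
\chi(c+d,e)=\alpha(c,d,e)+\chi(d,e)-\alpha(c,e,d)+\chi(c,e)+\alpha(e,c,d),
\]
which is \eqref{eq:polar}.
\end{proof}

Two consequences are immediate when $L$ is Moufang. First, interchanging
$c$ and $d$ in \eqref{eq:polar} gives $3\alpha=-3\alpha$, that is,
\begin{equation}\label{eq:six}
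6\alpha=0.
\end{equation}
Second, $\alpha$ vanishes on the subgroup of $C$ generated by any two
elements. Hence {\it any two elements of $L$ lie in a subgroup of class
at most\/} 2. In particular, $L$ has the inverse property,
which~\cite{hsu} includes in the definition of a loop.

\begin{cor}[{\cite[Main Thm.\ 1]{hsu}}]\label{cor:six}
If $L$ is a Moufang loop whose quotient by its center is an abelian
group, then the normal subloop generated by the associators has exponent
dividing $6$. For $p>3$, the elements of $p$-power order in $L$ form a
group.
\end{cor}

\begin{proof}
Take $Z$ to be the center. The values of $\alpha$ generate a central,
hence normal, subgroup, and \eqref{eq:six} gives the first assertion. Any
two elements of $p$-power order lie in a nilpotent group, so such
elements form a subloop. By trilinearity, the associators of this subloop
have $p$-power order, so they are trivial if $p>3$.
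\end{proof}

\begin{rem}\label{rem:bruck}
The comparison of $P$ and $Q$ is adapted from the standard proof that
inner mappings of a Moufang loop are pseudo-automorphisms
(Bruck~\cite[Lem.\ VII.2.2]{bruck}). Nagy and
Vojt\v{e}chovsk\'y~\cite[\S3]{nv} use that result to prove linearity of
certain associators in loops of class 3. The hexagonal chain leading to
\eqref{eq:polar} is suggested in the remarks of~\cite[\S3]{hsu}.
\end{rem}

\section{Small Frattini Moufang loops and coded vector spaces}
\label{sect:cvs}

From now on, $Z=\F_p$ and $C$ is a finite-dimensional vector space over
$\F_p$. After a generator of its distinguished subgroup is chosen, an
SFML is the same thing as a Moufang central extension of such a $C$ by
$Z$. Here are Hsu's axioms in additive notation.

\begin{defn}\label{defn:cvs}
Functions $\sigma:C\to Z$, $\chi:C^2\to Z$, and $\alpha:C^3\to Z$ make
$C$ a {\it coded vector space\/} if $\alpha$ is alternating and
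trilinear, \eqref{eq:polar} holds, and for all $c,d\in C$ and $n\in\Z$,
\begin{gather}
\chi(c,c)=0,\qquad \chi(c,d)=-\chi(d,c),\qquad \chi(nc,d)=n\chi(c,d),
  \label{eq:chi}\\
\sigma(nc)=n\sigma(c),\qquad
\sigma(c+d)=\sigma(c)+\sigma(d)+\tbinom p2\chi(c,d). \label{eq:sigma}
\end{gather}
Two CVS's are {\it isomorphic up to scalar multiple\/} if some linear
isomorphism carries the three functions of the first to $\lambda$ times
those of the second, for a single $\lambda\in\F_p^\times$. A {\it coded
extension\/} of a CVS is a central extension of $C$ by $Z$ whose
invariants are the given $\sigma$, $\chi$, and $\alpha$.
\end{defn}

The coefficient $\binom p2$ is 1 for $p=2$, and is 0 in $\F_p$ otherwise.
All of the axioms are linear in $(\sigma,\chi,\alpha)$, so the CVS
structures on a fixed $C$ form a vector space. Every CVS satisfies
\eqref{eq:six}, since that equation was deduced from \eqref{eq:polar} and
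the skew-symmetry of $\alpha$ alone.

\begin{thm}\label{thm:cvs}
For a central extension $L$ of $C$ by $Z$, the following are equivalent:
$L$ is an SFML; $\alpha$ is alternating and trilinear; the invariants of
$L$ form a CVS.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:trilinear}, we need only obtain \eqref{eq:chi} and
\eqref{eq:sigma} when $L$ is Moufang. These involve just two elements
$\ga,\de$, so we may work in a group of class at most 2. There they are
the usual rules for commutators and powers, the last one being
$(\ga\de)^p=\ga^p\de^p[\de,\ga]^{\binom p2}$. (The order of $\ga$ and
$\de$ in this commutator does not matter, as $p$ divides $2\binom p2$.)
\end{proof}

\section{Existence and uniqueness of coded extensions}
\label{sect:extensions}

\begin{thm}\label{thm:unique}
Central extensions of $C$ by $Z$ with the same invariants are equivalent.
\end{thm}

\begin{proof}
Let the extensions be $L_\theta$ and $L_\eta$. The invariants of
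$L_{\theta-\eta}$ are zero, so it is an abelian group of exponent $p$,
that is, a vector space. Its projection onto $C$ therefore has a linear
section $c\mapsto(c,b(c))$, which means that
\[
b(c+d)=b(c)+b(d)+\theta(c,d)-\eta(c,d).
\]
Then $(c,a)\mapsto(c,a+b(c))$ is an equivalence from $L_\eta$ to
$L_\theta$.
\end{proof}

\begin{notn}
Fix a basis $x_1,\dots,x_m$ of $C$, and write $c=\sum c_ix_i$. For a
trilinear form $t$ on $C$ and $\pi\in S_3$, let $t^\pi$ be the form
obtained by permuting the arguments of $t$ by $\pi$.
\end{notn}

\begin{lem}\label{lem:key}
If $\alpha$ is an alternating trilinear form on $C$ with $6\alpha=0$,
then $\alpha=\alpha_\theta$ for some factor set $\theta$.
\end{lem}

\begin{proof}
Let $A$ be the vector space of all functions $\alpha_\theta$. For any
trilinear form $t$, \eqref{eq:invariants} shows that
\begin{equation}\label{eq:swaps}
\begin{aligned}
\theta(c,d)&=t(c,c,d) &&\text{gives}&
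  \alpha_\theta(c,d,e)&=t(c,d,e)+t(d,c,e),\\
\theta(c,d)&=-t(c,d,d) &&\text{gives}&
  \alpha_\theta(c,d,e)&=t(c,d,e)+t(c,e,d).
\end{aligned}
\end{equation}
So, modulo $A$, every trilinear form changes sign when two adjacent
arguments are interchanged. Hence $t^\pi\equiv\sgn(\pi)\,t\pmod A$ for
all $\pi\in S_3$. Now take
$t(c,d,e)=\sum_{i<j<k}c_id_je_k\,\alpha(x_i,x_j,x_k)$. Since $\alpha$ is
alternating and trilinear,
\[
\alpha=\sum_{\pi\in S_3}\sgn(\pi)\,t^\pi\equiv 6t=0\pmod A. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:exist}
Every CVS has a coded extension.
\end{thm}

\begin{proof}
Let $(\sigma,\chi,\alpha)$ be a CVS structure on $C$. If $\theta$ is a
factor set with $\alpha_\theta$ alternating and trilinear, then
$(\sigma_\theta,\chi_\theta,\alpha_\theta)$ is a CVS structure by
Theorem~\ref{thm:cvs}, and hence so is
$(\sigma-\sigma_\theta,\chi-\chi_\theta,\alpha-\alpha_\theta)$. It is
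enough to find a coded extension $L_\eta$ of this difference, for then
$L_{\theta+\eta}$ has invariants $(\sigma,\chi,\alpha)$. We make this
reduction twice.
\begin{enumerate}
\item By \eqref{eq:six} and Lemma~\ref{lem:key}, some $\theta$ has
$\alpha_\theta=\alpha$. So we may assume $\alpha=0$.
\item Now $\chi$ is alternating and bilinear. The bilinear factor set
$\theta(c,d)=\sum_{i<j}c_id_j\,\chi(x_i,x_j)$ has $\alpha_\theta=0$ and
$\chi_\theta=\chi$. So we may also assume $\chi=0$.
\end{enumerate}
Now $\sigma$ is linear. Consider the abelian group
\[
\{(c,n)\in C\times\Z/p^2\Z \;:\; n\equiv\sigma(c)\bmod p\},
\]
and identify $a\in Z$ with $(0,pa)$. This is an extension of $C$ by $Z$
in which $p(c,n)=(0,pn)$ is the element $\sigma(c)$ of $Z$. Its
invariants are therefore $(\sigma,0,0)$.
\end{proof}

\begin{proof}[{\bf Proof of the Main Theorem}]
The first assertion follows from Theorems~\ref{thm:cvs}
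and~\ref{thm:exist}. Let $L$ and $M$ be SFML's with distinguished
subgroups $Z_L$ and $Z_M$. An isomorphism $L\to M$ taking $Z_L$ to $Z_M$
acts on these copies of $\F_p$ by a nonzero scalar, induces a linear
isomorphism $L/Z_L\to M/Z_M$, and preserves powers, commutators, and
associators. So the CVS's are isomorphic up to scalar multiple.
Conversely, given such a scalar and linear isomorphism, use them to
identify $Z_L$ with $Z_M$ and $L/Z_L$ with $M/Z_M$. Then $L$ and $M$ have
the same invariants, and Theorem~\ref{thm:unique} applies.
\end{proof}

\begin{rem}\label{rem:sources}
Subtracting factor sets, as in Theorem~\ref{thm:unique}, is the standard
method of extension theory; for $p=2$, compare~\cite[Thm.\ 10]{griess}
and~\cite[\S3]{mgo}. The formulas \eqref{eq:swaps} come from the usual
proof that cup products of classes of degree 1 anticommute, and the first
of them underlies the factor sets of~\cite{splag,seysen,mgo}. The two
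loops in \eqref{eq:swaps} are generally not Moufang, which is why we work
with all factor sets.
\end{rem}

\begin{rem}
Lemma~\ref{lem:key} is easily made explicit. In dimension 3,
\eqref{eq:swaps} shows that
\[
\theta(c,d)=(c_3+2d_3)(c_1d_2-c_2d_1)+3c_1c_2d_3
\]
has $\alpha_\theta(c,d,e)=\det(c,d,e)+6c_2d_1e_3$. Modulo 2, $\theta$ is
the cubic part of the factor set for the octonions
(see~\cite[\S1]{mgo}). Modulo 3, it is the classical factor set
$(c_3-d_3)(c_1d_2-c_2d_1)$ of a commutative Moufang loop of order 81,
usually credited to Zassenhaus and Bol~\cite{bol}.
\end{rem}

\section{Coded vector spaces and doubly even codes}
\label{sect:codes}

For binary vectors $c$ and $d$, let $\wt{c}$ be the weight of $c$ and let
$c\cap d$ be the coordinatewise product. A subspace $C$ of $\F_2^n$ is a
{\it doubly even code\/} if all of its weights are divisible by 4. A {\it
code loop\/} is a central extension of such a $C$ by $\F_2$ whose
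invariants are $\wt{c}/4$, $\wt{c\cap d}/2$, and $\wt{c\cap d\cap e}$,
taken modulo 2.

The next result goes back to Griess~\cite{griess} and Chein and
Goodaire~\cite{cg}. The proof we give is a small variation on that of
Vojt\v{e}chovsk\'y~\cite[\S3]{voj}.

\begin{thm}[{\cite[Main Thm.\ 2]{hsu}}]\label{thm:code}
For $p=2$, every SFML is isomorphic to a code loop.
\end{thm}

\begin{proof}
It suffices to embed $C$ linearly in some $\F_2^n$ so that
$\wt{c}\equiv4\sigma(c)\pmod 8$. Indeed, the formula
$\wt{c+d}=\wt{c}+\wt{d}-2\wt{c\cap d}$, together with \eqref{eq:sigma}
and \eqref{eq:polar}, then gives the required values of $\chi$ and
$\alpha$.

Expanding $\sigma(\sum c_ix_i)$ by \eqref{eq:sigma} and \eqref{eq:polar}
expresses $\sigma$ as a sum of monomials $c_i$, $c_ic_j$, and
$c_ic_jc_k$. Since $c_i^2=c_i$, each monomial is a product $uvw$ of three
linear forms. For each monomial, take $u$, $v$, $w$, and $u+v+w$ as
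coordinates once each, and take $u+v$, $u+w$, and $v+w$ seven times each.
These coordinates have total weight 0, 16, 16, or 4, according as 0, 1,
2, or 3 of $u,v,w$ equal 1. This is $4uvw$ modulo 8. Finally, append
eight copies of each $c_i$ to make the map injective.
\end{proof}

\section{Isotopy in small Frattini Moufang 3-loops}
\label{sect:isotopy}

Here we quote one standard fact (Pflugfelder~\cite[Thm.\
IV.4.1]{pflug}): up to isomorphism, the loops isotopic to a Moufang loop
$L$ are those obtained by giving $L$ a multiplication
$\ga\circ\de=(\ga\kappa)(\kappa^{-1}\de)$, with $\kappa\in L$.

\begin{thm}[{\cite[Main Thm.\ 4]{hsu}}]\label{thm:isotopy}
Let $p=3$, and let $L$ be an SFML with invariants $(\sigma,\chi,\alpha)$.
For $k\in C$, put $\beta_k(c,d)=\alpha(c,k,d)$. Up to isomorphism, the
loops isotopic to $L$ are exactly the coded extensions of the CVS's
$(C,\sigma,\chi+\beta_k,\alpha)$, for $k\in C$.
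\end{thm}

\begin{proof}
Let $L=L_\theta$, and let $\kappa$ have image $k$. Then
\[
\ga\circ\de=\ga(\kappa(\kappa^{-1}\de))+\alpha(c,k,d-k)
=\ga\de+\beta_k(c,d),
\]
so the isotope is $L_{\theta+\beta_k}$. Since $\beta_k$ is alternating
and bilinear, \eqref{eq:invariants} shows that, as a factor set, it has
invariants $(0,2\beta_k,0)=(0,\beta_{-k},0)$. The isotope thus has
invariants $(\sigma,\chi+\beta_{-k},\alpha)$, and
Theorem~\ref{thm:unique} completes the proof.
\end{proof}

\end{document}
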